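\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CI}{\mathbb{C}_{\infty}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\oK}{\overline{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
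\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\tpi}{\widetilde{\pi}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Goss $L$-values as single Mellin transforms]{Special values of Goss $L$-functions as single Mellin transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gezmi\c{s} and Green wrote the value at a positive integer of the dual Goss $L$-function of a rank $r$ Drinfeld module, up to a rational factor, as an $r\times r$ determinant of Mellin transforms at algebraic points. We show that this value is one Mellin transform, taken at a rational point of an auxiliary Anderson module. The same holds for every abelian Anderson module over $\FF_q(\theta)$ whose simple subquotients are uniformizable. For every other abelian Anderson module, the values at positive integers are transcendental over the field generated by all Mellin values. For Drinfeld modules, and with algebraic points allowed, we determine the smallest auxiliary module. Its rank is $\binom{2r}{r}-1$ or $\binom{2r-1}{r}$.
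\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and Background}
Euler's evaluation of $\zeta(2)$ identifies an $L$-value with one integral. In the class number formula, and later in the conjectures of Deligne \cite{Del79} and Beilinson \cite{Bei85}, this integral gives way to a determinant of integrals. By Fubini's theorem such a determinant is again a single period in the sense of Kontsevich and Zagier \cite{KZ01}. It belongs to a larger motive, and one can ask for the smallest motive that carries it (see \cite[\S2]{Bro17}).

Over function fields, logarithms of Anderson modules take the place of integrals. Anderson and Thakur \cite{AT90} realized each Carlitz zeta value, up to a rational factor, as one coordinate of one logarithm. Chang and Mishiba \cite{CM21} did the same for multiple zeta values, and Chang, Green and Mishiba \cite{CGM21} for their products. In higher rank, the class formulas of Taelman \cite{Tae12} and Fang \cite{Fan15} produce determinants. For a large class of modules, Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANT20} turned these into determinants of coordinates of logarithms, as conjectured by Taelman \cite{Tae09b}. For the transcendence of the values attached to Drinfeld modules and their twists, see \cite{GN21,Ye26}.

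Green \cite{Gre24} introduced a map $\cM_z$ which plays the role of the Mellin transform in this setting, and Gezmi\c{s} and Green developed it in \cite{GG25,GG26a,GG26b}. Let $\phi$ be a Drinfeld module of rank $r$ over $\FF_q[\theta]$. They proved in \cite[Thm.~1.7]{GG26b} that, up to rational factors, $L(\phi^\vee,0)$ is one Mellin transform and $L(\phi^\vee,k)$ is an $r\times r$ determinant of Mellin transforms for $k\ge1$. The transforms are taken at algebraic points. They obtained a formula with rational points, constant $1$ and an integrand made of periods when $\phi$ has constant coefficients and $k\le q-1$ \cite[Thm.~1.11]{GG26b}.

Here we remove the determinant by passing to a larger Anderson module. The resulting formula has a rational point, constant $1$ and an integrand made of periods, for all $\phi$ and all $k$. We then show that it is sharp in two senses. We find exactly which abelian Anderson modules have such a formula at positive integers, and for Drinfeld modules we find the smallest module that can be used.

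\subsection{Summary of Main Results}
Let $q$ be a power of a prime $p$. Put $A=\FF_q[\theta]$, $K=\FF_q(\theta)$ and $K_\infty=\FF_q((1/\theta))$, with $|\theta|=q$. Let $\CI$ be the completed algebraic closure of $K_\infty$, and $\oK$ the algebraic closure of $K$ in it. For a second variable $t$, put $\bA=\FF_q[t]$, $\bK=\FF_q(t)$ and $\KK=\oK(t)$. We write $\TT\subset\CI[[t]]$ for the Tate algebra of the closed unit disc and $\LL$ for its fraction field. The twist $f^{(n)}$ is obtained by raising the coefficients of $f$ to the power $q^n$.

All Anderson modules in this paper are abelian. For such a module $G$, we write $\partial$ for the action of $t$ on $\Lie G$ and $\Lambda_G=\ker\Exp_G$ for the period lattice. A linear form $\ell$ on $\Lie G$ is \emph{tractable} if $\ell\partial=\theta\ell$. Suppose that $G$ is uniformizable. Let $\lambda_1,\dots,\lambda_n$ be a basis of $\Lambda_G$, and let $\Psi_G$ be the associated rigid analytic trivialization of \cite[\S2.4.1]{GG26a}. For tractable $\ell$ we set
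\[
\cL_{G,\ell}:=\frac{1}{\theta-t}\,[\ell(\lambda_1),\dots,\ell(\lambda_n)]\,(\Psi_G^{\tr})^{(-1)}.
\]
This is the integrand of \cite[Thm.~1.11]{GG26b}. In \S\ref{S:mellin} we recall $\cM_z$ and enlarge its domain so that it contains $\cL_{G,\ell}$. A \emph{Mellin value of $G$} is a number $\cM_z(\cL_{G,\ell})$, where $G$, $\ell$ and $z$ are defined over $\oK$ and $\Log_G$ converges at $z$. The entries of the determinant in \cite[Thm.~1.7]{GG26b} are Mellin values of $\phi\otimes C^{\otimes k}$, where $C$ is the Carlitz module.

\begin{theorem}\label{T:A}
Let $E$ be an Anderson module over $K$ and let $k\ge0$. There exist an Anderson module $G$ over $A$, whose last coordinate $\ell$ is tractable, and a point $z\in G(K)$ at which $\Log_G$ converges, such that $L(E^\vee,k)=\ell(\Log_Gz)$.

If all simple subquotients of $E$ over $\oK$ are uniformizable, for instance if $E$ is a Drinfeld module, then $G$ can be taken uniformizable and
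\[
L(E^\vee,k)=\cM_z(\cL_{G,\ell}).
\]
\end{theorem}

At positive integers the hypothesis is also necessary, even if determinants of any size are allowed.

\begin{theorem}\label{T:B}
Let $E$ be an Anderson module over $K$ which has a non-uniformizable simple subquotient over $\oK$, and let $k\ge1$. Then $L(E^\vee,k)$ is transcendental over the field generated over $\oK$ by the Mellin values of all uniformizable Anderson modules.
\end{theorem}

Our third result identifies the best auxiliary module for a Drinfeld module. Let $\tpi$ be the Carlitz period.

\begin{theorem}\label{T:C}
Let $\phi$ be a Drinfeld module of rank $r$ over $K$ and let $k\ge1$. Put $\nu=1$ if $\tpi^k\Lambda_\phi\cap K_\infty\ne0$, and $\nu=0$ otherwise. There is a uniformizable Anderson module $G_{\phi,k}$ over $K$ with
\[
\rank G_{\phi,k}=\binom{2r-\nu}{r}-1+\nu,\qquad
\dim G_{\phi,k}=\binom{2r-1-\nu}{r-1}(rk+1),
\]
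which has the following properties.
\begin{itemize}
\item[(i)] $L(\phi^\vee,k)$ is a Mellin value of $G_{\phi,k}$.
\item[(ii)] If $L(\phi^\vee,k)$ is a Mellin value of $G$, then $G_{\phi,k}$ is isogenous over $\oK$ to a subquotient of $G$. In particular, the rank and the dimension above are the least possible.
\end{itemize}
Moreover, $\nu=1$ if and only if $L(\phi^\vee,k)=\ell(\lambda)$ for some Anderson module $G$ over $\oK$, some tractable $\ell$ over $\oK$ and some period $\lambda\in\Lambda_G$.
\end{theorem}

For $\phi=C$ one has $\nu=1$ exactly when $q-1$ divides $k+1$. So the last assertion extends to all ranks the distinction between even and odd Carlitz zeta values.

The proofs go as follows. The logarithms and quasi-logarithms of rational points span a $K$-algebra, and the tractable coordinates of logarithms form an ideal in it (Proposition~\ref{P:ideal}). We write Fang's regulator as a determinant with entries in this algebra and one row in the ideal, which gives Theorem~\ref{T:A}. For the other two theorems, the criterion of Anderson, Brownawell and Papanikolas lets a Tannakian group act on such values. We show that this group translates the relevant logarithms arbitrarily, with no assumption of purity or uniformizability (Proposition~\ref{P:kummer}). In the setting of Theorem~\ref{T:B}, one translation kills the determinant while fixing the Mellin values. In the setting of Theorem~\ref{T:C}, the translates of the determinant span a space of minors, whose dimension gives the binomial coefficient.

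\begin{remark}
The module $G$ is built from the units of $E\otimes C^{\otimes k}$, and we give no closed formula for it. Leaving $\phi\otimes C^{\otimes k}$ is unavoidable when $r\ge2$ (Remark~\ref{R:degree}). We do not know whether Theorem~\ref{T:B} also holds for $k=0$.
\end{remark}

In \S\ref{S:2} we describe logarithms by difference equations and recall the Mellin transform. Theorem~\ref{T:A} is proved in \S\ref{S:3}. The Tannakian groups are studied in \S\ref{S:4}, and Theorems~\ref{T:B} and~\ref{T:C} are proved in \S\ref{S:5}.

\section{Preliminaries and Background}\label{S:2}
Throughout this section $F$ is $K$ or $\oK$. General references are \cite{And86,HJ20,NP24}.

\subsection{Anderson modules and $t$-motives}\label{S:motives}
Let $M$ be a left $F[t,\tau]$-module with an $F[t]$-basis $\bm$, written as a column of length $r$, such that
\[
\tau\bm=\Theta\bm,\qquad \det\Theta\in F^\times(t-\theta)^d.
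\]
Put $\Theta_n=\Theta^{(n-1)}\cdots\Theta^{(1)}\Theta$, so that $\tau^n\bm=\Theta_n\bm$. The next lemma is a form of \cite[Thm.~5.3.1]{Tae09a}. We include a proof because we need freeness over the imperfect field $K$.

\begin{lemma}\label{L:abelian}
The following are equivalent.
\begin{itemize}
\item[(a)] $M$ is finitely generated over $F[\tau]$.
\item[(b)] $\Theta_n^{-1}\to0$ in $\Mat_r(F((1/t)))$.
\item[(c)] $M$ is the $t$-motive of an Anderson module of dimension $d$ over $F$.
\end{itemize}
\end{lemma}

\begin{proof}
For an $F[[1/t]]$-lattice $J$ in $M\otimes F((1/t))$, write $\tau^nJ$ for the lattice spanned by its image under $\tau^n$. Let $j_n$ be the least integer with $J\subset t^{j_n}\tau^nJ$. Condition (b) says that $j_n\to-\infty$ for one $J$, or equivalently for all $J$.

Assume (a), and let $J$ be spanned by a finite set of $F[\tau]$-generators containing $\bm$. Then $tJ\subset J+\tau J+\dots+\tau^eJ$ for some $e$. Nakayama's lemma gives $tJ\subset\tau J+\dots+\tau^eJ$. Hence $j_n\le-1+\max_{1\le i\le e}j_{n-i}$ for $n\geq e$, and (b) follows.

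Assume (b), and let $J$ be spanned by $t^{-1}\bm$. The intersection $J_0=\bigcap_{n\ge0}\tau^nJ$ is a finite one, so $J_0$ is a lattice. Twisting on $F[[1/t]]$ is flat, so $\tau$ commutes with finite intersections and $J_0\subset\tau J_0$. The spaces $M_n=M\cap\tau^nJ_0$ increase and exhaust $M$, and $M_0=0$. By the elementary divisor theorem, $\tau$ carries an $F$-basis of $\tau^nJ_0/\tau^{n-1}J_0$ to an $F$-basis of $\tau^{n+1}J_0/\tau^nJ_0$. It therefore carries a basis of $M_n/M_{n-1}$ to a linearly independent subset of $M_{n+1}/M_n$. Complete this subset to a basis at each step and lift the new elements to $M$. The lifts form an $F[\tau]$-basis of $M$. Since $M/F\tau M$ has dimension $d$ and is killed by $(t-\theta)^d$, we get (c). Clearly (c) implies (a).
\end{proof}

We call $\Theta$ \emph{abelian} if these conditions hold. By (b), a Kronecker product of abelian matrices is abelian. By (a) and (b), a block triangular polynomial matrix is abelian if and only if its diagonal blocks are. So every subquotient of $M\otimes F(t)$ comes from an Anderson module over $F$, unique up to isogeny. These are the subquotients meant in the introduction.

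\begin{lemma}\label{L:descent}
Let $P$ be a finite-dimensional $K(t)$-space with a semilinear action of $\tau$ whose matrix is invertible. A subspace of $P\otimes\KK$ which is stable under $\tau$ and under $\Aut(\oK/K)$ is defined over $K(t)$. In particular, if $P$ is simple then $P\otimes\KK$ is semisimple.
\end{lemma}

\begin{proof}
The reduced echelon basis of the subspace is fixed by $\Aut(\oK/K)$. So its coordinates lie in $K^{1/q^n}(t)$ for some $n$, and applying $\tau^n$ gives a basis defined over $K(t)$. For the last assertion, apply this to the socle.
\end{proof}

\subsection{Anderson generating functions}\label{S:agf}
Let $E$ be an Anderson module over $F$, with $M$, $\bm$ and $\Theta$ as above. We have $E(\CI)=\Hom_{F[\tau]}(M,\CI)$ and $\Lie E(\CI)=\Hom_F(M/F\tau M,\CI)$. Write $dm$ for the linear form on $\Lie E$ given by $m\in M$. Define $\delta\colon\CI[[t-\theta]]^r\to\Lie E(\CI)$ by
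\[
dm(\delta(Z))=-\Res_{t=\theta}(a\Theta^{-1}Z)\qquad\text{for } m=a\bm,\ a\in F[t]^{1\times r}.
\]
The right side vanishes for all $Z$ exactly when $a\Theta^{-1}$ is polynomial, that is, when $m\in F\tau M$. So $\delta$ is well defined and surjective. It is $\CI$-linear and defined over $F$, and $\delta(tZ)=\partial\delta(Z)$.

The form $dm$ is tractable if and only if $(\theta-t)a\in F[t]^{1\times r}\Theta$. Hence the tractable forms over $F$ are the forms $\ell_b$ given by
\begin{equation}\label{E:tract}
\ell_b(\delta(Z))=bZ(\theta),\qquad b\in F^{1\times r},\quad b\,\Theta(\theta)=0.
\end{equation}

For $u\in\Lie E(\CI)$, let $\cY_u=\sum_{i\ge0}\Exp_E(\partial^{-i-1}u)t^i$ be the Anderson generating function, and put
\[
X_u:=\bm(\cY_u)=\sum_{i\ge0}\bm\bigl(\Exp_E(\partial^{-i-1}u)\bigr)t^i\in\TT^r.
\]
These series converge for $|t|<q$, so their positive twists converge for $|t|\le q$. The function $\cY_u$ continues meromorphically and has residue $-u$ at $t=\theta$ \cite[\S4.2]{NP24}. The following lemma is a version for $t$-motives of Anderson's description of logarithms (compare \cite[\S2.5]{HJ20}).

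\begin{lemma}\label{L:dictionary}
\begin{itemize}
\item[(i)] We have $u=\delta(\Theta X_u)$.
\item[(ii)] If $\Exp_Eu\in E(F)$, then $X_u^{(1)}-\Theta X_u\in F[t]^r$. This vector is zero if $u\in\Lambda_E$.
\item[(iii)] Let $X\in\TT^r$ satisfy $X^{(1)}-\Theta X=h\in F[t]^r$. Then $X-X_u\in F[t]^r$ for some $u$ with $\Exp_Eu\in E(F)$. If $h=0$, then $X=X_u$ and $u\in\Lambda_E$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider sequences $(x_i)_{i\in\mathbb Z}$ in $E(\CI)$ with $E_t(x_i)=x_{i-1}$. Through $m\mapsto\sum_im(x_i)t^i$ they correspond bijectively to the $F[t,\tau]$-linear maps from $M$ to two-sided formal series. Taking the image of $\bm$, they correspond to the two-sided formal solutions $S$ of $S^{(1)}=\Theta S$.

Take $x_i=\Exp_E(\partial^{-i-1}u)$. Then $S=X_u+S_-$, where $S_-$ involves only negative powers of $t$. For $m=a\bm$, the series $m(\cY_u)$ is the part of $aS$ of non-negative degree, so it differs from $aX_u$ by a polynomial. Taking residues gives (i). If $x_{-1}\in E(F)$, then $S_-$ has coefficients in $F$. Hence $X_u^{(1)}-\Theta X_u=\Theta S_--S_-^{(1)}$ lies in $F[t]^r$. If $x_{-1}=0$, then $S_-=0$. This proves (ii).

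In (iii), the series $X^*=-\sum_{n\ge1}\Theta_n^{-1}h^{(n-1)}$ converges in $F((1/t))^r$ and satisfies the same equation as $X$. So $S=X-X^*$ defines a sequence $(x_i)$. We have $x_{-1}\in E(F)$, and $x_i\to0$ as $i\to+\infty$. Since $\Exp_E$ is invertible near $0$, the vector $u=\partial^{i+1}\Log_Ex_i$ is independent of $i$ for large $i$. Then $x_i=\Exp_E(\partial^{-i-1}u)$ for all $i$, and $X-X_u$ is the polynomial part of $X^*$. If $h=0$, then $X^*=0$ and $x_{-1}=0$.
\end{proof}

\begin{lemma}\label{L:poles}
\begin{itemize}
\item[(i)] Let $X\in\LL^r$ (resp.\ $X\in\KK^r$) be such that $X^{(1)}-\Theta X$ is polynomial. Then $aX$ lies in $\TT^r$ (resp.\ is polynomial) for some non-zero $a\in\bA$.
\item[(ii)] If $Q\in\Mat_r(\KK)$ and $Q^{(1)}\Theta=\Theta Q$, then $aQ$ is polynomial for some non-zero $a\in\bA$.
\end{itemize}
\end{lemma}

\begin{proof}
There are finitely many poles, and it suffices to show that they are algebraic over $\FF_q$. In (i), if $\alpha$ is a pole then so is $\alpha^q$. In (ii), a point $\alpha\ne\theta$ is a pole if and only if $\alpha^{1/q}$ is. In both cases a pole transcendental over $\FF_q$ would produce infinitely many.
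\end{proof}

Thus the solutions of $X^{(1)}=\Theta X$ in $\LL^r$ form a $\bK$-space isomorphic to $\bK\otimes_{\bA}\Lambda_E$. By \cite[Thm.~4]{And86}, $E$ is uniformizable if and only if $\Lambda_E$ has the maximal rank $r$, if and only if $\Upsilon^{(1)}=\Theta\Upsilon$ for some $\Upsilon\in\GL_r(\TT)$. The fixed field of twisting on $\LL$ is $\bK$. So uniformizability is also equivalent to the existence of a $\tau$-fixed basis of $M\otimes\LL$. The latter property passes to subquotients, direct sums, duals and tensor products \cite[\S3.3]{Pap08}.

We write $\omega_C\in\TT^\times$ for the Anderson--Thakur function. It satisfies $\omega_C^{(1)}=(t-\theta)\omega_C$ and has residue $-\tpi$ at $t=\theta$.

\subsection{Products of logarithms}

\begin{definition}
A \emph{system over $F$} is a triple $(\Theta,h,X)$ with $\Theta\in\Mat_r(F[t])$ abelian, $h\in F[t]^r$, $X\in\TT^r$ and $X^{(1)}=\Theta X+h$. When $F=K$ we also require the coefficients of $X$ to lie in $K_\infty$. Put $Z=\Theta X=X^{(1)}-h$, which is regular at $\theta$ by Lemma~\ref{L:dictionary}.

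The \emph{values} of the system are the $F$-linear combinations of $1$ and the entries of $Z(\theta)$. Its \emph{tractable values} are the numbers $bZ(\theta)$ with $b\in F^{1\times r}$ and $b\,\Theta(\theta)=0$. The system is \emph{uniformizable} if the Anderson module of $\Theta$ is.
\end{definition}

By \eqref{E:tract} and Lemma~\ref{L:dictionary}, the tractable values of the systems with matrix $\Theta$ are exactly the numbers
\begin{equation}\label{E:values}
\ell(u),\qquad \ell\text{ tractable over }F,\quad \Exp_Eu\in E(F),
\end{equation}
where $u\in\Lie E(K_\infty)$ when $F=K$. The next proposition uses tensor products in the way that \cite{CGM21} does for products of multiple zeta values.

\begin{proposition}\label{P:ideal}
The values of all systems over $F$ form an $F$-algebra, and the tractable values form an ideal in it. The same holds for uniformizable systems.
\end{proposition}

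\begin{proof}
Direct sums show that both sets are $F$-vector spaces. Put
\[
\widetilde X=\begin{pmatrix}1\\X\end{pmatrix},\qquad
\widetilde\Theta=\begin{pmatrix}1&0\\h&\Theta\end{pmatrix},\qquad\text{so that}\quad
\widetilde X^{(1)}=\widetilde\Theta\widetilde X.
\]
The values are the numbers $\widetilde b\widetilde X^{(1)}(\theta)$ with $\widetilde b\in F^{1\times(r+1)}$. The tractable ones are those obtained with $\widetilde b\,\widetilde\Theta(\theta)=0$.

For two systems, the pair $(\widetilde\Theta\otimes\widetilde\Theta',\widetilde X\otimes\widetilde X')$ has the same shape. Its lower right block is block triangular with diagonal blocks $\Theta$, $\Theta'$ and $\Theta\otimes\Theta'$, so it is abelian. The vector $\widetilde b\otimes\widetilde b'$ gives the product of two values. It is killed by $(\widetilde\Theta\otimes\widetilde\Theta')(\theta)$ as soon as $\widetilde b\,\widetilde\Theta(\theta)=0$.

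Finally, if $\Upsilon$ trivializes $\Theta$, then $\widetilde\Upsilon=\left(\begin{smallmatrix}1&0\\X&\Upsilon\end{smallmatrix}\right)$ trivializes $\widetilde\Theta$. The lower right block of $\widetilde\Upsilon\otimes\widetilde\Upsilon'$ then trivializes the product system.
\end{proof}

\subsection{The map $\cM_z$}\label{S:mellin}
Let $G$ be uniformizable of dimension $d$, with period basis $\lambda_1,\dots,\lambda_n$. Gezmi\c{s} and Green define $\cM_z$ on vectors $[f_1,\dots,f_n](\Psi_G^{\tr})^{(-1)}$ with $f_j=\fN(\cY_{\lambda_j})$. Here $\fN\in\Mat_{1\times d}(\CI[[\tau]])$ is a series which converges, coordinate by coordinate, at the $\cY_{\lambda_j}$, and which converges at $z$. By \cite[Prop.~3.6]{GG26a} (see \cite[\S1.2]{GG26b}), their definition reads
\begin{equation}\label{E:mellin}
\cM_z\bigl([f_1,\dots,f_n](\Psi_G^{\tr})^{(-1)}\bigr)=\fN(z).
\end{equation}
The coefficient of $t^i$ in $f_j$ is $\fN(\Exp_G(\partial^{-i-1}\lambda_j))$. We keep the definition \eqref{E:mellin}, but ask only that $\fN$ converge near $0$ and at $z$, and that this description of the coefficients hold for all large $i$. The next lemma shows that the result is a well-defined extension of their map.

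\begin{lemma}
If $\fN$ converges near $0$ and vanishes at $\Exp_G(\partial^{-i}\lambda_j)$ for all $j$ and all large $i$, then $\fN=0$.
\end{lemma}

\begin{proof}
Write $\fN\Exp_G=\sum_ec_e\tau^e$ and let $\lambda\in\Lambda_G$. When $q^d$ divides $i$ we have $\partial^{-i}=\theta^{-i}$. So the zeros of the power series $\sum_ec_e\lambda^{(e)}x^{q^e}$ accumulate at $x=0$, and $c_e\lambda^{(e)}=0$ for all $e$.

It remains to see that $\Lambda_G$ spans $\Lie G(\CI)$. The determinant of $\Upsilon=(X_{\lambda_1},\dots,X_{\lambda_n})$ lies in $\CI^\times\bK^\times\omega_C^d$, so $\Theta\Upsilon=\Upsilon^{(1)}$ is invertible at $\theta$. Since $\delta$ is surjective, Lemma~\ref{L:dictionary}(i) shows that the $\lambda_j$ generate $\Lie G(\CI)$ over $\CI[\partial]$.
\end{proof}

\begin{proposition}\label{P:mellin}
If $\ell$ is tractable and $\Log_G$ converges at $z$, then $\cM_z(\cL_{G,\ell})=\ell(\Log_Gz)$. For $G$ over $\oK$, the Mellin values of $G$ are the tractable values of the systems over $\oK$ whose matrix is that of $G$.
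\end{proposition}

\begin{proof}
Take $\fN=\ell\Log_G$. For large $i$ we have $\fN(\Exp_G(\partial^{-i-1}\lambda_j))=\theta^{-i-1}\ell(\lambda_j)$, which is the coefficient of $t^i$ in $\ell(\lambda_j)/(\theta-t)$. This proves the formula. As $\Exp_G$ is entire, $\Exp_G(\Log_Gz)=z$, so Mellin values have the form \eqref{E:values}.

Conversely, let $u$ be as in \eqref{E:values} and put $z=\Exp_G(\partial^{-e}u)$ with $e$ large. This point is algebraic, because $G_{t^e}$ is \'etale and maps it to $\Exp_Gu$. We have $\ell(u)=(\theta^e\ell)(\Log_Gz)$.
\end{proof}

\begin{remark}
The extension serves only to simplify the integrand. For large $e$, the series $\fN=\ell\Log_G\theta^{-e}$ satisfies the original conditions, and its value at $\theta^ez$ is $\ell(\Log_Gz)$. So our theorems also hold for the original map, with the integrand of \cite[Thm.~1.7]{GG26b}.
\end{remark}

\section{Dual Goss $L$-functions and proof of Theorem \ref{T:A}}\label{S:3}

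\subsection{Dual Goss $L$-functions and Taelman $L$-values}\label{S:Lvalues}
We write $x\sim y$ if $x\in K^\times y$. Let $E$ be an Anderson module over $K$ with matrix $\Theta$. For a large enough finite set $S$ of primes of $A$,
\begin{equation}\label{E:euler}
L(E^\vee,k)\sim\prod_{\fp\notin S}\det\bigl(1-\fp(t)^{-k}\,\overline\Theta_{\deg\fp}^{\,-1}\bigr)^{-1}\Big|_{t=\theta},
\end{equation}
where the bar denotes reduction modulo $\fp$. The omitted Euler factors lie in $K^\times$ (see \cite[\S3.1]{GG26b}), and their values will play no role.

The module $E\otimes C^{\otimes k}$ has matrix $(t-\theta)^k\Theta$, so \eqref{E:euler} gives $L(E^\vee,k)\sim L((E\otimes C^{\otimes k})^\vee,0)$. The product \eqref{E:euler} is also unchanged, for large $S$, if $E$ is replaced by the direct sum of its composition factors over $K$. Finally, $E$ has a model over $A$: choose a $\partial$-stable $A$-lattice in $\Lie E(K)$ and multiply it by a sufficiently divisible element of $A$. In view of Lemma~\ref{L:descent}, we may make the following reduction in Theorems~\ref{T:A} and~\ref{T:B}:
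\begin{equation}\label{E:reduction}
\text{$E$ is defined over $A$, $M\otimes\KK$ is semisimple, and the value is $L(E^\vee,0)$.}
\end{equation}
Such an $E$ is uniformizable if its simple subquotients over $\oK$ are. If the original $k$ is positive, then in addition $\Theta(\theta)=0$.

Let $E$ be any Anderson module of dimension $d$ over $A$. For $c=\sum c_i\theta^{-i}\in K_\infty$ and $w\in\Lie E(K_\infty)$, put $c*w=\sum c_i\partial^{-i}w$. This makes $\Lie E(K_\infty)$ a $K_\infty$-space of dimension $d$. If $q^n\ge d$, then $\partial^{q^n}=\theta^{q^n}$, and so
\begin{equation}\label{E:frob}
c^{q^n}*w=c^{q^n}w.
\end{equation}
Let $U=\{u\in\Lie E(K_\infty):\Exp_Eu\in E(A)\}$ be the unit module. Fang's theorem \cite[Thm.~1.10]{Fan15} states that $\Lie E(A)$ and $U$ are lattices for the $*$-structure. It also states that the Taelman $L$-value $L(E/A)$ is the product of their index $[\Lie E(A):U]$ and a non-zero element of $A$. By \eqref{E:frob} we have $K*\Lie E(A)=\Lie E(K)$.

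We recall why $L(E/A)\sim L(E^\vee,0)$. Put $\FF_\fp=A/\fp$. For almost all $\fp$, the modules $\Lie E(\FF_\fp)$ and $E(\FF_\fp)$ are the kernels of $\overline\Theta$ and $\overline\Theta-\tau$ on $(\FF_\fp((1/t))/\FF_\fp[t])^r$, which is the dual of the reduced motive. So the inverse of Taelman's local factor is $\det_{\bK}(1-\overline\Theta^{-1}\tau)=\det(1-\overline\Theta_{\deg\fp}^{\,-1})$, as in \eqref{E:euler}. We conclude that
\begin{equation}\label{E:fang}
L(E^\vee,0)\sim\det\bigl(\beta_i(u_j)\bigr)_{1\le i,j\le d}.
\end{equation}
Here $u_1,\dots,u_d$ is any $K$-basis of $K*U$, and $\beta_1,\dots,\beta_d$ are the coordinates with respect to any $K$-basis of $\Lie E(K)$, all for the $*$-structure.

\subsection{The coordinates of a unit}
Fix $n\ge2$ with $q^n\ge d$. The matrix $B=(\Theta^{(n-1)}\cdots\Theta^{(1)})^{-1}$ is regular and invertible at $\theta$. Let $w_1,\dots,w_r\in\Lie E(K)$ be the images of its columns under $\delta$. The use of \eqref{E:frob} below follows an idea of \cite[\S4]{ANT20}.

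\begin{lemma}\label{L:unit}
Let $u\in U$. There are values $c_1,\dots,c_r$ of the system over $K$ given by $X_u$, and a vector $w\in\Lie E(K)$, such that $u=c_1*w_1+\dots+c_r*w_r+w$. If $u$ is a period, then one can take $w=0$.
\end{lemma}

\begin{proof}
Write $X=X_u$ and $Z=\Theta X$. Iterating Lemma~\ref{L:dictionary}(ii) gives $X^{(n)}=\Theta_nX+g$ with $g\in K[t]^r$, and $g=0$ if $u$ is a period. Thus $Z=B(X^{(n)}-g)$. In particular, the entries $c_j$ of $X^{(n)}(\theta)$ are values of the system. Let $\sum_ix_{ji}t^i$ be the $j$-th entry of $X$, where $x_{ji}\in K_\infty$. By Lemma~\ref{L:dictionary}(i) and \eqref{E:frob},
\[
u+\delta(Bg)=\delta(BX^{(n)})=\sum_{j,i}x_{ji}^{q^n}\partial^iw_j=\sum_{j,i}(x_{ji}^{q^n}\theta^i)*w_j=\sum_jc_j*w_j.\qedhere
\]
\end{proof}

For \S\ref{S:5} we need \cite[Thm.~4.4]{ANT20} in a form that keeps track of periods. Put $\Lambda_E^+=\Lambda_E\cap\Lie E(K_\infty)$.

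\begin{proposition}\label{P:det}
Suppose that $\Theta(\theta)=0$. There are $\bA$-linearly independent $u_1,\dots,u_r\in U$, beginning with a basis of $\Lambda_E^+$, such that
\[
L(E^\vee,0)\sim\det Z(\theta),\qquad\text{where } X=(X_{u_1},\dots,X_{u_r})\text{ and } Z=\Theta X.
\]
\end{proposition}

\begin{proof}
All linear algebra here refers to the $*$-structure. By \eqref{E:tract}, the rule $\pi(\delta(Z))=Z(\theta)$ defines a map $\pi\colon\Lie E(K_\infty)\to K_\infty^r$ whose components are tractable. So $\pi$ is $K_\infty$-linear. The $\pi(w_j)$ are the columns of $B(\theta)\in\GL_r(K)$. Hence $\pi$ maps the span $W$ of the $w_j$ isomorphically onto $K_\infty^r$, respecting the $K$-structures.

By Lemma~\ref{L:unit}, the image of $K*U$ in $\Lie E(K_\infty)/W$ lies in the image of $\Lie E(K)$. It spans the quotient, so the two images are equal, of dimension $d-r$ over $K$. Therefore $(K*U)\cap W$ has dimension $r$. It contains $\Lambda_E^+$, again by Lemma~\ref{L:unit}. Choose a basis $u_1,\dots,u_r\in U$ of it that begins with a basis of $\Lambda_E^+$, and extend it to a basis of $K*U$. In coordinates adapted to $W$, the matrix in \eqref{E:fang} is block triangular. One diagonal block is $(\pi(u_1),\dots,\pi(u_r))=Z(\theta)$, and the other lies in $\GL_{d-r}(K)$.
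\end{proof}

\subsection{Proof of Theorem \ref{T:A}}
Assume \eqref{E:reduction}. Since $\partial-\theta$ is nilpotent, there is a non-zero tractable form over $K$. It is linear for the $*$-structure, so we may take it as $\beta_1$ in \eqref{E:fang}. Take the $u_j$ in $U$. By Lemma~\ref{L:unit}, each $\beta_i(u_j)$ is a value of a system over $K$ with matrix $\Theta$. By \eqref{E:values}, the entries of the first row are tractable values.

Expand the determinant along that row. Proposition~\ref{P:ideal} shows that $L(E^\vee,0)$ is a tractable value of a system over $K$, which is uniformizable if $E$ is. So there is an Anderson module $G'$ over $K$, uniformizable if $E$ is, with
\[
L(E^\vee,0)=\ell'(u),\qquad \ell'\text{ tractable over }K,\quad u\in\Lie G'(K_\infty),\quad\Exp_{G'}u\in G'(K).
\]

Next we normalize $G'$. Choose a $\partial$-stable $A$-lattice in $\Lie G'(K)$ that $\ell'$ maps onto $A$, and a basis of it for which $\ell'$ is the last coordinate. Multiplying this basis by a sufficiently divisible $c\in A$ gives a model over $A$ in which $\ell'$ is $c$ times the last coordinate. Replacing $u$ by $c*u$, we may assume that $G'$ is defined over $A$ and that $\ell'$ is its last coordinate.

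It remains to reach the domain of convergence with a rational point. Let $D$ be a ball around $0$ on which $\Exp_{G'}$ and $\Log_{G'}$ are inverse isometries, and take $e$ with $\partial^{-e}u\in D$. Since $K$ is dense in $K_\infty$, there is $z_1\in G'(K)\cap D$ so close to $\Exp_{G'}(\partial^{-e}u)$ that $u'=u-\partial^e\Log_{G'}z_1$ lies in $D$. Then
\[
z_2:=\Exp_{G'}u'=\Exp_{G'}u-G'_{t^e}(z_1)\in G'(K)\cap D,
\]
and
\[
L(E^\vee,0)=\theta^e\ell'(\Log_{G'}z_1)+\ell'(\Log_{G'}z_2).
\]
Take $G=G'\times G'$, $z=(z_1,z_2)$ and $\ell=(\theta^e\ell',\ell')$. An elementary change of coordinates over $A$ makes $\ell$ the last coordinate. This proves the first assertion, and Proposition~\ref{P:mellin} gives the second. \qed

\section{Galois groups of logarithms}\label{S:4}

\subsection{The de Rham fibre functor}
Let $\cC$ be the category of finite-dimensional $\KK$-spaces with a bijective semilinear action of $\tau$. It is a rigid abelian $\bK$-linear tensor category \cite[\S3.2]{Pap08}, with unit $\one=\KK$. We call an object $N$ \emph{uniformizable} if $N\otimes\LL$ has a $\tau$-fixed basis. Since we must treat other objects as well, we use a de Rham fibre functor.

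Let $\mathcal O\subset\KK$ be the local ring at $t=\theta$. For each $f\in\KK^\times$, we have $f^{(i)}\in\mathcal O^\times$ for large $i$. So if $\bn$ is a basis of $N$, the $\mathcal O$-span $N_\theta$ of $\tau^i\bn$ is independent of $\bn$ and of $i$ for large $i$. Put
\[
N_{\dR}=(N_\theta/(t-\theta)N_\theta)\otimes_{\oK}\CI.
\]
Choosing compatible bases shows that this is an exact tensor functor. If the matrix of $\tau$ is polynomial with determinant in $\oK^\times(t-\theta)^d$, one can take $i=1$.

For $P\in\cC$, let $\langle P\rangle$ be the Tannakian subcategory generated by $P$. Let $\Gamma_P\subset\GL(P_{\dR})$ be the group scheme of tensor automorphisms of our functor on $\langle P\rangle$. We use the following standard fact.
\begin{itemize}
\item[(T)] If $P'\in\langle P\rangle$, then $\Gamma_P\to\Gamma_{P'}$ is faithfully flat. For $S\in\langle P\rangle$, the invariants of its kernel in $S_{\dR}$ are $S'_{\dR}$, where $S'$ is the largest subobject of $S$ that lies in $\langle P'\rangle$.
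\end{itemize}
This follows from \cite[Prop.~2.21]{DM82} by extension of scalars \cite[\S4]{Del89}. Indeed, the representations of $\Gamma_P$ are the $\CI$-modules in the ind-category of $\langle P\rangle$, and $S_{\dR}$ corresponds to $S\otimes_{\bK}\CI$, which is a direct sum of copies of $S$.

The \emph{span} of a system $(\Theta,h,X)$ over $\oK$ is the $\KK$-subspace $V\subset\LL$ spanned by $1$ and the entries of $X$. It is a quotient of the object of $\cC$ with matrix $\widetilde\Theta$, so it is uniformizable if the system is. The module $V_\theta$ is spanned by the entries of $\widetilde X^{(1)}$.

\begin{lemma}\label{L:abp}
Evaluation at $\theta$ identifies $V_\theta/(t-\theta)V_\theta$ with the space of values of the system.
\end{lemma}

\begin{proof}
We use \cite[Thm.~3.1.1, Prop.~3.1.3]{ABP04}. Let $\psi$ be a column over $\TT$ with $\psi^{(-1)}=\Phi\psi$, where $\Phi$ is a matrix over $\oK[t]$ with $\det\Phi\in\oK^\times(t-\theta)^e$. These results say that $\psi$ is entire, and that every $\oK$-linear relation among the entries of $\psi(\theta)$ is the specialization of a $\oK[t]$-linear relation among the entries of $\psi$.

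Apply this to $\psi=(\omega_C^{(1)})^{-d}\widetilde X^{(1)}$ and $\Phi=(t-\theta)^d\widetilde\Theta^{-1}$. Let $a$ be a row over $\mathcal O$ such that $a\widetilde X^{(1)}$ vanishes at $\theta$. Then there is a polynomial row $a'$ with $a'(\theta)=a(\theta)$ and $a'\widetilde X^{(1)}=0$. Hence $a\widetilde X^{(1)}=(a-a')\widetilde X^{(1)}\in(t-\theta)V_\theta$.
\end{proof}

\subsection{Slopes}
For a non-zero $N\in\cC$ with matrix $\Theta$, define the \emph{slope} $\mu(N)=\deg_t(\det\Theta)/\dim N$. It does not depend on the basis. For the motive of an Anderson module it is the dimension divided by the rank, which is positive. The next lemma will replace an assumption of purity. Its proof adapts an argument of Ramanan and Ramanathan \cite{RR84}.

\begin{lemma}\label{L:slope}
Let $N\in\cC$ be simple. Every non-zero subquotient of $N^{\otimes a}\otimes(N^\vee)^{\otimes b}$ has slope $(a-b)\mu(N)$. Consequently, every object of $\langle N\rangle$ is a direct sum of objects each of which has composition factors of a single slope.
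\end{lemma}

\begin{proof}
Extend twisting to the perfect field $\KK'=\oK(t^{1/p^\infty})$ by fixing the roots of $t$. A composition factor of $N\otimes\KK'$ is defined over some $\oK(t^{1/p^e})$. Viewed over $\KK$, its model is a subquotient of $N^{\oplus p^e}$. Restriction of scalars multiplies both the degree and the dimension by $p^e$, so the factor has slope $\mu(N)$. The same applies to $N^\vee$. Since degrees are additive, it suffices to prove the following: if $N_1,\dots,N_c$ are simple over $\KK'$, then every non-zero subobject $S\subset\bigotimes N_i$ has slope $\sum\mu(N_i)$.

Let $s=\dim S$, and let $v$ span the line $\bigwedge^sS\subset\bigwedge^s(\bigotimes N_i)$. Suppose that $v$ is unstable for the group $\prod\SL(N_i)$. Using the standard length on cocharacters, Kempf's theorem \cite[Thms.~3.4, 4.2]{Kem78} attaches to the line a canonical proper parabolic subgroup, defined over the perfect field $\KK'$. As $\tau$ preserves the line, it preserves this subgroup, by transport of structure. So it preserves a non-trivial flag in some $N_i$, which is impossible.

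Hence $f(v)\ne0$ for some invariant homogeneous polynomial $f$ of degree $m>0$. Fix bases of the $N_i$, with matrices $\Theta_i$. Invariants commute with field extension, so we may take $f$ with coefficients in $\FF_p$. Under $\prod\GL(N_i)$ it transforms by the character $\prod\det_i^{ms/\dim N_i}$. Write $\tau v=\alpha v$, so that $\deg\alpha=s\mu(S)$. Then
\[
\alpha^mf(v)=f(\tau v)=f(v)^{(1)}\prod_i(\det\Theta_i)^{ms/\dim N_i}.
\]
Comparing degrees gives $\mu(S)=\sum\mu(N_i)$.

Finally, the objects of $\langle N\rangle$ are the subquotients of direct sums of the $N^{\otimes a}\otimes(N^\vee)^{\otimes b}$. A decomposition into summands with no composition factor in common passes to subquotients.
\end{proof}

\subsection{Translations}\label{S:translations}
Let $N\in\cC$ be simple, with an abelian matrix $\Theta$ of size $n$, and let $h_1,\dots,h_s\in\oK[t]^n$. Let $\bx_1,\dots,\bx_s$ be columns of $n$ variables each. Let $\tau$ act on the polynomial ring $\KK[\bx_1,\dots,\bx_s]$ by $\tau\bx_i=\Theta\bx_i+h_i$. The polynomials of degree at most one form an extension
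\[
0\to\one\to\cE\to N^{\oplus s}\to0.
\]
Put $\bz_i=\Theta\bx_i=\tau\bx_i-h_i$. Then $1$ and the entries of the $\bz_i$ form a basis of $\cE_{\dR}$. Let $Y\cong\mathbb G_a^{ns}$ be the subgroup of $\GL(\cE_{\dR})$ consisting of the translations $1\mapsto1$, $\bz_i\mapsto\bz_i+y_i$. Part (i) below is modelled on a theorem of Hardouin \cite[Thm.~2.1]{Har09}.

\begin{proposition}\label{P:kummer}
Suppose that $\Hom(N,\cE)=0$.
\begin{itemize}
\item[(i)] We have $Y\subset\Gamma_{\cE}$.
\item[(ii)] If $N$ is not uniformizable and $V'\in\cC$ is uniformizable, then $Y\times\{1\}\subset\Gamma_{\cE\oplus V'}$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume $s\ge1$. Let $\cE^{[a]}$ be the $\KK$-span of the $p^a$-th powers of the elements of $\cE$ in the polynomial ring. By Lemma~\ref{L:slope}, the composition factors of $\cE^{[a]}/\one$ have slope $p^a\mu(N)$. These slopes are distinct and non-zero. Put $\cA=\sum_{a\le a_0}\cE^{[a]}$ with $a_0$ large. Then $\cA/\one=\bigoplus_a\cE^{[a]}/\one$, and $(\cA/\one)_{\dR}$ is the space of additive polynomials on $Y$ of degree at most $p^{a_0}$. Every proper closed subgroup scheme of $Y$ is killed by a non-zero additive polynomial, because the quotient is a non-trivial unipotent group.

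For $S\in\cC$, let $\mathrm{Fr}_*S$ be $S$ with $c\in\KK$ acting as $c^{p^a}$. The elements $t^i$ with $0\le i<p^a$ are fixed by $\tau$. They form a basis of $\KK$ over $\KK^{p^a}$, and also of $\LL$ over $\LL^{p^a}$. It follows that the exact functor $\mathrm{Fr}_*$ preserves uniformizability. It also follows that the maps $x\mapsto t^ix^{p^a}$ give isomorphisms
\begin{equation}\label{E:Fr}
\cE^{\oplus p^a}\cong\mathrm{Fr}_*\cE^{[a]},\qquad N^{\oplus sp^a}\cong\mathrm{Fr}_*(\cE^{[a]}/\one).
\end{equation}

(i) The kernel of $\Gamma_{\cE}\to\Gamma_N$ is $\Gamma_{\cE}\cap Y$. Suppose that it is smaller than $Y$. An additive polynomial that kills it gives a non-constant invariant in $\cA_{\dR}$. By (T), $\cA$ has a subobject in $\langle N\rangle$ that strictly contains $\one$. By Lemma~\ref{L:slope}, $\cA$ then has a non-zero subobject $S$ whose composition factors all have slope $p^a\mu(N)$, for some $a$. Comparing slopes gives $S\subset\cE^{[a]}$ and $S\cap\one=0$. By \eqref{E:Fr}, $\mathrm{Fr}_*S$ is a non-zero sum of copies of $N$ that embeds in $\cE^{\oplus p^a}$. This contradicts $\Hom(N,\cE)=0$.

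(ii) Let $H$ be the kernel of $\Gamma_{\cE\oplus V'}\to\Gamma_{V'}$, viewed as a closed normal subgroup scheme of $\Gamma_{\cE}$. By (i), commutators of $H$ with $Y$ lie in $H\cap Y$. Suppose that $H\cap Y\ne Y$. A non-zero additive polynomial that kills $H\cap Y$ is then invariant under conjugation by $H$. So $H$ has a non-zero invariant in $(\cA/\one)_{\dR}$. By (T), some $\cE^{[a]}/\one$ has a non-zero subobject $S$ in $\langle V'\rangle$. Then $\mathrm{Fr}_*S$ is uniformizable, and by \eqref{E:Fr} it is a non-zero sum of copies of $N$. This is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{T:B} and \ref{T:C}}\label{S:5}

\subsection{Proof of Theorem \ref{T:B}}
Assume \eqref{E:reduction}, with $\Theta(\theta)=0$. Let $X$ and $Z$ be as in Proposition~\ref{P:det}, and put $\Delta=\det Z(\theta)\ne0$. Suppose that $\Delta$ is algebraic over the field in the theorem. By Propositions~\ref{P:ideal} and~\ref{P:mellin}, there is a relation
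\begin{equation}\label{E:relation}
c_0+c_1\Delta+\dots+c_e\Delta^e=0,\qquad c_0\ne0,
\end{equation}
where the $c_i$ are values of one uniformizable system over $\oK$. Let $V'$ be its span. We will construct a ring homomorphism that fixes the $c_i$ and kills $\Delta$.

Since $M\otimes\KK$ is semisimple, it has a simple non-uniformizable subobject $N$, say of dimension $n$. Choose a basis of $M\otimes\oK[t]$ that begins with a basis $\bn$ of its intersection with $N$. This change of basis multiplies $\Delta$ by an element of $\oK^\times$, so we keep the notation. Let $\Theta_N$ be the matrix of $\bn$, which satisfies $\Theta_N(\theta)=0$. Let $X_j$ and $Z_j$ consist of the first $n$ entries of the $j$-th columns of $X$ and $Z$. Then $Z_j=\Theta_NX_j=X_j^{(1)}-h_j$ with $h_j\in\oK[t]^n$.

For $I\subset\{1,\dots,r\}$, let $\cE_I$ be the extension of \S\ref{S:translations} attached to $(h_i)_{i\in I}$. Choose $I$ maximal with $\Hom(N,\cE_I)=0$; the empty set has this property because $\mu(N)>0$. For $j\notin I$ there is a non-zero morphism $N\to\cE_{I\cup\{j\}}$. Its composite with the projection to $\cE_{I\cup\{j\}}/\cE_I=N$ is non-zero, so we may assume that this composite is the identity. The morphism then has the form $\bn\mapsto\bx_j+\sum_{i\in I}Q_{ji}\bx_i+g_j$, where
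\[
Q_{ji}^{(1)}\Theta_N=\Theta_NQ_{ji},\qquad g_j^{(1)}-\Theta_Ng_j=-h_j-\sum_{i\in I}Q_{ji}^{(1)}h_i.
\]
So $P_j=X_j+\sum_{i\in I}Q_{ji}X_i+g_j$ satisfies $P_j^{(1)}=\Theta_NP_j$. By Lemma~\ref{L:poles}, the $Q_{ji}$ and $g_j$ have denominators in $\bA$. Since $\Theta_N(\theta)=0$, we obtain
\begin{equation}\label{E:columns}
P_j^{(1)}(\theta)=Z_j(\theta)+\sum_{i\in I}Q_{ji}^{(1)}(\theta)Z_i(\theta)\qquad(j\notin I).
\end{equation}
As $N$ is not uniformizable, the $P_j$ span a $\bK$-space of dimension less than $n$. So the vectors \eqref{E:columns} span a $K$-space of dimension less than $n$.

Let $V$ be the $\KK$-span of $1$ and all entries of $X$, and let $R\subset\LL$ be the $\KK$-algebra generated by $V$ and $V'$. It is an algebra in the ind-category of $\langle\cE_I\oplus V'\oplus V\rangle$. By the proof of Proposition~\ref{P:ideal}, it is an increasing union of spans of systems. Lemma~\ref{L:abp} therefore gives $R_{\dR}=\mathcal Q\otimes_{\oK}\CI$, where $\mathcal Q\subset\CI$ is the $\oK$-algebra generated by the values coming from $V$ and $V'$. The group $\Gamma_{\cE_I\oplus V'\oplus V}(\CI)$ acts on $R_{\dR}$ by $\CI$-algebra automorphisms.

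By Proposition~\ref{P:kummer}(ii) and (T), this group contains an element $\gamma$ that acts trivially on $V'_{\dR}$ and acts on $(\cE_I)_{\dR}$ as the translation by $y_i=-Z_i(\theta)$. Define $\varepsilon\colon\mathcal Q\to\CI$ by sending $x$ to the image of $\gamma(x\otimes1)$ under the multiplication map $\mathcal Q\otimes\CI\to\CI$. This is a $\oK$-algebra homomorphism. It fixes $c_0,\dots,c_e$ and kills $Z_i(\theta)$ for $i\in I$.

By \eqref{E:columns}, the vectors $\varepsilon(Z_j(\theta))$ with $1\le j\le r$ span a space of dimension less than $n$. So the first $n$ rows of $\varepsilon(Z(\theta))$ are linearly dependent, and $\varepsilon(\Delta)=0$. Applying $\varepsilon$ to \eqref{E:relation} gives $c_0=0$, a contradiction. \qed

\begin{remark}
Here is an example. Let $\Theta=(t-\theta)^2\Theta'$ with $\Theta'=\left(\begin{smallmatrix}0&1\\1&t\end{smallmatrix}\right)$. This matrix is abelian, since $\deg\Theta_n^{-1}\le-n$. A non-zero solution of $X^{(1)}=\Theta'X$ in $\TT^2$ would have Gauss norm $1$. Its reduction would give a non-zero $x\in\overline{\FF}_q[t]$ with $x^{(2)}=x+tx^{(1)}$, which is impossible for reasons of degree. So the period lattice is zero, no simple quotient of the motive is uniformizable, and Theorem~\ref{T:B} applies.
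\end{remark}

\subsection{Proof of Theorem \ref{T:C}}
Let $E$ be a model over $A$ of $\phi\otimes C^{\otimes k}$. Its matrix is $\Theta=(t-\theta)^k\Theta_\phi$, where $\Theta_\phi$ is the matrix of $\phi$ in the basis $1,\tau,\dots,\tau^{r-1}$. Dimensions are positive and additive on subquotients, and $\phi$ has dimension one. So $N=M\otimes\KK$ is simple. Let $u_1,\dots,u_r$, $X$ and $Z$ be as in Proposition~\ref{P:det}, and put $h=X^{(1)}-\Theta X\in\Mat_r(K[t])$.

\begin{lemma}\label{L:nu}
The rank of $\Lambda_E^+$ is $\nu$. If $\cE$ is the extension attached to the last $r-\nu$ columns of $h$, then $\Hom(N,\cE)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:dictionary}, $\Lambda_E^+$ corresponds to the solutions $P\in\TT^r$ of $P^{(1)}=\Theta P$ that have coefficients in $K_\infty$. All solutions in $\TT^r$ have the form $\omega_C^kX_\lambda$ with $\lambda\in\Lambda_\phi$, where $X_\lambda$ is formed for $\phi$. Their coefficients lie in the finite Galois extension $K_\infty(\tpi,\Lambda_\phi)$ of $K_\infty$, and its Galois group permutes the solutions. Multiplying the first entry by $(\theta-t)^{k+1}$ and evaluating at $\theta$ gives $\tpi^k\lambda$. This map is injective and Galois equivariant, so $\Lambda_E^+\cong\tpi^k\Lambda_\phi\cap K_\infty$. That module has rank at most one, because it is discrete in $K_\infty$. This proves the first assertion.

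Suppose that $\Hom(N,\cE)\ne0$. By Lemma~\ref{L:descent}, the sum of the images of all morphisms $N\to\cE$ is defined over $K(t)$. It meets $\one$ trivially, so it embeds over $K(t)$ in a power of the simple module $M\otimes K(t)$. Hence there is a non-zero morphism defined over $K(t)$, say $\bm\mapsto\sum_{i>\nu}Q_i\bx_i+g$. Since $\End_K(\phi)=\bA$, Lemma~\ref{L:poles} shows that the $Q_i$ are scalars in $\bK$. After scaling, $Q_i=a_i\in\bA$, not all zero, and $g\in K[t]^r$. Then $\sum_{i>\nu}a_iX_{u_i}+g$ solves the homogeneous equation. By Lemma~\ref{L:dictionary}, $\sum_{i>\nu}a_i(\partial)u_i\in\Lambda_E^+$. This contradicts the choice of the $u_i$.
\end{proof}

\subsubsection*{Construction of $G_{\phi,k}$}
Let $\bx$ be an $r\times r$ matrix of variables. Put $\tau\bx=\Theta\bx+h$ and $\bz=\Theta\bx$. The first $\nu$ columns of $h$ are zero. Call a minor of positive size \emph{admissible} if it involves the first $\nu$ columns, which is no condition when $\nu=0$. Let $\cV\subset K[t][\bx]$ be the free $K[t]$-module spanned by $1$ and the admissible minors of $\bx$.

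Expanding the minors of $\Theta\bx+h$ shows that $\cV$ is stable under $\tau$. Filter $\cV/K[t]$ by the size $j$ of the minors. The $j$-th graded piece is a direct sum of $\binom{r-\nu}{j-\nu}$ copies of $\bigwedge^jM$. The module $\bigwedge^jM$ is a free quotient of $M^{\otimes j}$, of rank $\binom rj$ and dimension $\binom{r-1}{j-1}(rk+1)$. By \S\ref{S:motives}, $\cV/K[t]$ is the $t$-motive of an Anderson module over $K$, which we call $G_{\phi,k}$. Vandermonde's identity gives
\[
\sum_{j=1}^r\binom{r-\nu}{j-\nu}\binom rj=\binom{2r-\nu}{r}-1+\nu,\qquad
\sum_{j=1}^r\binom{r-\nu}{j-\nu}\binom{r-1}{j-1}=\binom{2r-1-\nu}{r-1}.
\]
So its rank and dimension are as stated. The polynomials of degree at most one in $\bx$ form a uniformizable object, by the proof of Proposition~\ref{P:ideal}. Since $\cV\otimes\KK$ is a subquotient of its $r$-th tensor power, $G_{\phi,k}$ is uniformizable.

\subsubsection*{Proof of (i)}
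The admissible minors of $X$ form a system over $K$ for $G_{\phi,k}$. Let $\widetilde\Theta$ be the matrix of $\tau$ on $\cV$. The element $\det\bz=\det(\tau\bx-h)$ is a $K[t]$-linear combination of the images under $\tau$ of the basis of $\cV$; let $\widetilde b$ be the row of coefficients. It also equals $\det\Theta\cdot\det\bx$, which lies in $(t-\theta)\cV$. Hence $\widetilde b(\theta)\widetilde\Theta(\theta)=0$, and $\det Z(\theta)$ is a tractable value of this system. Propositions~\ref{P:det} and~\ref{P:mellin} now give (i). If $\nu=1$, the span of the admissible minors is itself stable under $\tau$. The system is then homogeneous, and Lemma~\ref{L:dictionary}(iii) shows that $L(\phi^\vee,k)=\ell(\lambda)$ for a period $\lambda$ of $G_{\phi,k}$.

\subsubsection*{Proof of (ii)}
From now on we regard $\cV$ as an object of $\cC$. The space $\cV_{\dR}$ has a basis consisting of $1$ and the admissible minors of $\bz$. Let $Y$ be the group that translates the last $r-\nu$ columns of $\bz$ by arbitrary vectors and fixes the first $\nu$ columns. By Lemma~\ref{L:nu} and Proposition~\ref{P:kummer}(i), $Y$ preserves $S_{\dR}$ for every subobject $S\subset\cV$.

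Let $V\subset\LL$ be the span of the system of minors. We claim that the surjection $\cV\to V$ given by $\bx\mapsto X$ is an isomorphism. If its kernel $S$ were non-zero, the unipotent group $Y$ would fix a non-zero vector of $S_{\dR}$. That vector involves only the first $\nu$ columns of $\bz$. So $S$ would meet the subobject $\one\oplus N^{\oplus\nu}$ spanned by $1$ and those columns. But the summands of this subobject are simple and non-isomorphic, and neither maps to zero. This proves the claim.

Now let $V'$ be the span of any system over $\oK$ that has $L(\phi^\vee,k)$ among its values. Apply Lemma~\ref{L:abp} to the direct sum of the two systems. It shows that $\det\bz$ lies in $V_{\dR}\cap V'_{\dR}=(V\cap V')_{\dR}$. This space contains $1$ and is stable under $Y$. So it contains all coefficients of $\det(\bz+y)$, viewed as a polynomial in $y\in Y$. Up to sign, every admissible minor of $\bz$ is such a coefficient. Therefore
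\begin{equation}\label{E:contained}
\cV\cong V\subset V'.
\end{equation}
If $L(\phi^\vee,k)$ is a Mellin value of $G$, then by Proposition~\ref{P:mellin} we can take $V'$ such that $V'/\one$ is a quotient of the motive of $G$. By \eqref{E:contained}, this quotient contains $\cV/\one$, which is the motive of $G_{\phi,k}$. This proves (ii).

Finally, suppose that $\nu=0$ and that $L(\phi^\vee,k)=\ell(\lambda)$ for a period $\lambda$ of some $G$. We can then take $V'=\one+V''$, where $V''$ is a quotient of the motive of $G$. The sum is direct, because the composition factors of $V''$ have positive slope. By \eqref{E:contained}, $\one$ is then a direct summand of $\cE\subset\cV$. This contradicts Lemma~\ref{L:nu} and completes the proof. \qed

\begin{remark}\label{R:degree}
A polynomial of degree $m$ over $\oK$ in Mellin values of $\phi\otimes C^{\otimes k}$ is a value of a product of $m$ systems. By Lemma~\ref{L:slope}, the composition factors of its span have slope at most $m\mu(N)$. On the other hand, $\cV$ has the factor $\bigwedge^rN$, of slope $r\mu(N)$. By \eqref{E:contained}, such a polynomial can equal $L(\phi^\vee,k)$ only if $m\ge r$. So the size of the determinant in \cite[Thm.~1.7]{GG26b} cannot be lowered without changing the module.
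\end{remark}

\begin{remark}
Let $r\ge2$ and $\phi_t=\theta+k_1\tau+\dots+k_r\tau^r$ with all $k_i\in\FF_q$, as in \cite[Thm.~1.11]{GG26b}. For a non-zero period $\lambda$, the equation $(t-\theta)\cY_\lambda=\sum k_i\cY_\lambda^{(i)}$ forces the Gauss norm of $\cY_\lambda$ to be $q^{1/(q^r-1)}$. So the norm of $\omega_C^k\cY_\lambda$ is $q^{k/(q-1)+1/(q^r-1)}$, which is not an integral power of $q$. By the proof of Lemma~\ref{L:nu}, $\nu=0$. Thus for these modules the least rank is $\binom{2r}{r}-1$ for every $k\ge1$.
\end{remark}

\begin{thebibliography}{GG26b}

\bibitem[And86]{And86} G. W. Anderson, \emph{$t$-motives}, Duke Math. J. \textbf{53} (1986), 457--502.

\bibitem[ABP04]{ABP04} G. W. Anderson, W. D. Brownawell and M. A. Papanikolas, \emph{Determination of the algebraic relations among special $\Gamma$-values in positive characteristic}, Ann. of Math. \textbf{160} (2004), 237--313.

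\bibitem[AT90]{AT90} G. W. Anderson and D. S. Thakur, \emph{Tensor powers of the Carlitz module and zeta values}, Ann. of Math. \textbf{132} (1990), 159--191.

\bibitem[ANT20]{ANT20} B. Angl\`es, T. Ngo Dac and F. Tavares Ribeiro, \emph{On special $L$-values of $t$-modules}, Adv. Math. \textbf{372} (2020), 107313.

\bibitem[Bei85]{Bei85} A. Beilinson, \emph{Higher regulators and values of $L$-functions}, J. Soviet Math. \textbf{30} (1985), 2036--2070.

\bibitem[Bro17]{Bro17} F. Brown, \emph{Notes on motivic periods}, Commun. Number Theory Phys. \textbf{11} (2017), 557--655.

\bibitem[CGM21]{CGM21} C.-Y. Chang, N. Green and Y. Mishiba, \emph{Taylor coefficients of Anderson--Thakur series and explicit formulae}, Math. Ann. \textbf{379} (2021); arXiv:1902.06879.

\bibitem[CM21]{CM21} C.-Y. Chang and Y. Mishiba, \emph{On a conjecture of Furusho over function fields}, Invent. Math. \textbf{223} (2021), 49--102.

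\bibitem[Del79]{Del79} P. Deligne, \emph{Valeurs de fonctions $L$ et p\'eriodes d'int\'egrales}, Proc. Sympos. Pure Math. \textbf{33}, Part 2 (1979), 313--346.

\bibitem[Del89]{Del89} P. Deligne, \emph{Le groupe fondamental de la droite projective moins trois points}, in: Galois groups over $\mathbb Q$, Springer, 1989, 79--297.

\bibitem[DM82]{DM82} P. Deligne and J. S. Milne, \emph{Tannakian categories}, in: Lecture Notes in Math. \textbf{900}, Springer, 1982, 101--228.

\bibitem[Fan15]{Fan15} J. Fang, \emph{Special $L$-values of abelian $t$-modules}, J. Number Theory \textbf{147} (2015), 300--325.

\bibitem[GG25]{GG25} O. Gezmi\c{s} and N. Green, \emph{Mellin transform formulas for Drinfeld modules}, arXiv:2405.02915.

\bibitem[GG26a]{GG26a} O. Gezmi\c{s} and N. Green, \emph{Mellin transform formulas for Anderson modules and hints of modularity}, arXiv:2608.03326.

\bibitem[GG26b]{GG26b} O. Gezmi\c{s} and N. Green, \emph{Mellin transform formulas for special values of Goss $L$-functions}, arXiv:2611.09821.

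\bibitem[GN21]{GN21} O. Gezmi\c{s} and C. Namoijam, \emph{On the transcendence of special values of Goss $L$-functions attached to Drinfeld modules}, arXiv:2110.02569.

\bibitem[Gre24]{Gre24} N. Green, \emph{A motivic pairing and the Mellin transform in function fields}, Adv. Math. (2024).

\bibitem[Har09]{Har09} C. Hardouin, \emph{Computation of the Galois groups occuring in M. Papanikolas's study of Carlitz logarithms}, arXiv:0906.4429.

\bibitem[HJ20]{HJ20} U. Hartl and A.-K. Juschka, \emph{Pink's theory of Hodge structures and the Hodge conjecture over function fields}, in: $t$-motives: Hodge structures, transcendence and other motivic aspects, EMS, 2020, 31--182.

\bibitem[Kem78]{Kem78} G. R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem[KZ01]{KZ01} M. Kontsevich and D. Zagier, \emph{Periods}, in: Mathematics unlimited -- 2001 and beyond, Springer, 2001, 771--808.

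\bibitem[NP24]{NP24} C. Namoijam and M. A. Papanikolas, \emph{Hyperderivatives of periods and quasi-periods for Anderson $t$-modules}, Mem. Amer. Math. Soc. \textbf{302} (2024).

\bibitem[Pap08]{Pap08} M. A. Papanikolas, \emph{Tannakian duality for Anderson--Drinfeld motives and algebraic independence of Carlitz logarithms}, Invent. Math. \textbf{171} (2008), 123--174.

\bibitem[RR84]{RR84} S. Ramanan and A. Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. \textbf{36} (1984), 269--291.

\bibitem[Tae09a]{Tae09a} L. Taelman, \emph{Artin $t$-motifs}, J. Number Theory \textbf{129} (2009), 142--157.

\bibitem[Tae09b]{Tae09b} L. Taelman, \emph{Special $L$-values of $t$-motives: a conjecture}, Int. Math. Res. Not. (2009), 2957--2977.

\bibitem[Tae12]{Tae12} L. Taelman, \emph{Special $L$-values of Drinfeld modules}, Ann. of Math. \textbf{175} (2012), 369--391.

\bibitem[Ye26]{Ye26} J. Ye, \emph{On the transcendence of twisted special $L$-values at non-negative integers in characteristic $p$}, arXiv:2607.26416.

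\end{thebibliography}

\end{document}
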